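\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Open Problem}

\title{A short proof that logarithmically long subdivisions are nonrepetitively 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any subdivision of a graph $G$ with at least
$36\lceil\log_2\pi(G)\rceil+259$ division vertices on each edge is
nonrepetitively $3$-colorable, where $\pi(G)$ is the nonrepetitive chromatic
number of $G$. This implies, with smaller constants, a theorem of Rosenfeld
whose bound is logarithmic in the nonrepetitive chromatic index. It also
settles the part of a question of Wood that this theorem left open. The proof
needs no computer, and the only result it assumes is Thue's theorem on
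square-free words.
\end{abstract}

\section{Introduction}

A \emph{square} is a word of the form $uu$ with $u$ nonempty, and a word is
\emph{square-free} if no block of consecutive letters in it is a square. Thus
\textbf{murmur} is a square, \textbf{banana} contains one, and
\textbf{subdivision} is square-free.

Thue \cite{Thue06} found arbitrarily long square-free words on three letters.
Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} carried the notion over
to graphs: a coloring of the vertices, or of the edges, is
\emph{nonrepetitive} if the colors along a path never spell a square. The least
number of colors needed is the \emph{nonrepetitive chromatic number} $\pi(G)$
in the case of vertices, and the \emph{nonrepetitive chromatic index} $\pi'(G)$
in the case of edges. Both are $O(\Delta^2)$ for graphs of maximum degree
$\Delta$ \cite{AGHR}. The subject is surveyed in \cite{Wood}.

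A \emph{subdivision} of $G$ arises when the edges of $G$ are replaced by
internally disjoint paths. The old vertices are its \emph{branch vertices} and
the new ones are its \emph{division vertices}. In a
\emph{$(\ge d)$-subdivision}, every edge receives at least $d$ division
vertices. Bar\'at and Wood \cite{BW} showed that four colors suffice for a
suitable subdivision of any graph, and Pezarski and Zmarz \cite{PZ} showed that
three do. Subdivisions of logarithmic length were first obtained with more
colors: Ne\v{s}et\v{r}il, Ossona de Mendez and Wood \cite{NOW} used $17$ colors
and $O(\log|V(G)|)$ division vertices per edge, Dujmovi\'c, Joret, Kozik and
Wood \cite{DJKW} used $5$ colors and $O(\log\Delta)$, and Wood \cite{Wood} used
$5$ colors and $O(\log\pi(G))$. This led to the following problem.

\begin{question}[Wood \cite{Wood}]
Can three colors always be achieved with $O(\log|V(G)|)$ division vertices per
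edge? Can they be achieved with $O(\log\pi(G))$?
\end{question}

Rosenfeld \cite{Ros} answered the first question in a strong form. His main
theorem states that $\pi(H)=3$ for \emph{every} $(\ge c)$-subdivision $H$ of a
graph $G$ (with at least one edge), where
\begin{equation}\label{eq:c}
c=\max\left\{35216,\ 8\,\frac{\log(2\pi'(G)+3)}{\log 1.01}+216\right\}.
\end{equation}
His proof, the only one that we know of, builds an exponentially large family
of mutually compatible ternary words. It uses a lower bound on the growth rate
of square-free words, a square-free substitution from \cite{CHOR}, a computer
check and Tur\'an's theorem.

We give a short proof that uses none of these. We show that
$36\lceil\log_2\pi(G)\rceil+259$ or more division vertices on each edge are
enough (Theorem~\ref{thm:main}). This answers both of Wood's questions and
implies Rosenfeld's theorem (Corollary~\ref{cor:index}).

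Section~\ref{sec:prelim} recalls two classical facts. Section~\ref{sec:good}
reduces the problem to finding what we call a good labeling, and
Section~\ref{sec:final} constructs one. Section~\ref{sec:coef} comments on the
coefficient $36$.

The main idea is to store information in distances. We cut each subdivided edge
into segments of length $13$, $18$ or $28$. The segments are colored so that
the cut points can be recognized from either side, which forces the two halves
of a square to be cut in the same way. The colors of the cut points and the
lengths of the segments can be chosen independently. The colors follow a word
of Thue, and this excludes squares inside an edge. The length $28$ signals a
branch vertex. The lengths $13$ and $18$ spell its color in binary and, being
coprime, also fill the rest of the edge.

Several ingredients have earlier sources. Writing a nonrepetitive coloring of
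$G$ along the subdivided edges is the strategy of \cite{Wood} and \cite{Ros},
and \cite{Ros} also uses palindromic markers and blocks of two coprime lengths.
Our description of ternary words by runs is Pansiot's encoding \cite{Pansiot}
as developed by Shur \cite{Shur}, and congruence~\eqref{eq:closed} below is a
form of Shur's observation that squares give closed walks in $K_{3,3}$. The
segments of length $13$ are those that join the centers of consecutive blocks
in Leech's square-free word \cite{Leech}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The \emph{length} of a path is its number of
edges. The \emph{halves} of a path $x_1\ldots x_{2m}$ are the paths
$x_1\ldots x_m$ and $x_{m+1}\ldots x_{2m}$. A \emph{factor} of a word is a
block of consecutive letters, and $\overline w$ denotes the word $w$ written
backwards.

\begin{theorem}[Thue \cite{Thue06}]\label{thm:thue}
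There are square-free words of every length over $\{0,1,2\}$.
\end{theorem}

The next bound serves only to pass from $\pi(G)$ to $\pi'(G)$ in
Corollary~\ref{cor:index}. Bounds of this order are well known
\cite{AGHR,DJKW}. For completeness we include the counting argument of
\cite{RosCount}.

\begin{lemma}\label{lem:degree}
If $G$ has maximum degree $\Delta\ge1$, then $\pi(G)\le2\Delta^2+4\Delta$.
\end{lemma}
\begin{proof}
Let $N(S)$ count the nonrepetitive colorings of $G[S]$ from a set of
$q=2\Delta^2+4\Delta$ colors. As $N(\emptyset)=1$, it suffices to show that
$N(S)\ge2\Delta^2N(S-v)$ for all $v\in S$. We use induction on $|S|$.

There are $qN(S-v)$ colorings of $S$ that are nonrepetitive on $S-v$. Each of
them that is not counted by $N(S)$ has a square on a path through $v$. At most
$t\Delta^{2t-1}$ paths on $2t$ vertices pass through $v$. Given the path, the
coloring is determined by its restriction to $S\setminus A$, where $A$ is the
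half containing $v$, and $N(S\setminus A)\le(2\Delta^2)^{1-t}N(S-v)$ by
induction. Hence
\[
N(S)\ge\Bigl(q-\Delta\sum_{t\ge1}t\,2^{1-t}\Bigr)N(S-v)=2\Delta^2N(S-v).
\qedhere
\]
\end{proof}

\section{Good labelings}\label{sec:good}

We regard the letters $0,1,2$ as residues modulo $3$. In a word whose
consecutive letters are distinct, each \emph{step} from a letter to the next
goes \emph{up} (adds $1$) or \emph{down} (subtracts $1$). A \emph{run} is a
maximal block of consecutive steps in the same direction, and its length is its
number of steps.

A \emph{link} is such a word whose first step goes up and whose sequence of run
lengths is
\[
4,(2,3)^j,4\qquad\text{or}\qquad4,(3,2)^j,4,\qquad\text{with }j\in\{1,2,4\},
\]
where the exponent denotes repetition. A link has $8+5j\in\{13,18,28\}$ steps.
For illustration, here are the links of the first form that start with $0$,
with a space before each run:
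\[
\begin{array}{l}
0\ 1201\ 02\ 012\ 1021,\\
0\ 1201\ 02\ 012\ 10\ 120\ 2102,\\
0\ 1201\ 02\ 012\ 10\ 120\ 21\ 201\ 02\ 012\ 1021.
\end{array}
\]
The last run of a link goes down, so a link written backwards is again a link.
The last letter minus the first is $j$ for the first form and $-j$ for the
second. Since $j$ is not divisible by $3$, we get:
\begin{itemize}
\item[(A)] For any letters $a\ne b$ and any $s\in\{13,18,28\}$, there is a link
from $a$ to $b$ with $s$ steps.
\end{itemize}

A \emph{chain} is a word obtained by gluing links together, the last letter of
each being identified with the first letter of the next. The positions where
the links start or end are the \emph{joints}. Gluing never merges two runs, so
the runs of a chain are those of its links. This gives two more properties.
\begin{itemize}
\item[(B)] Every run of a chain has length $2$, $3$ or $4$. If two consecutive
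runs have the same length, this length is $4$.
\item[(C)] Among five consecutive positions of a chain, the first is a joint if
and only if all four steps go up, and the last is a joint if and only if all
four steps go down.
\end{itemize}

\begin{lemma}\label{lem:chain}
Consider an occurrence of a square $uu$ in a chain, where $u$ has $t$ letters.
Then this occurrence contains a joint, and a position $p$ of the first copy of
$u$ is a joint if and only if $p+t$ is a joint.
\end{lemma}
\begin{proof}
The word $u$ has a factor of the form $aba$. Otherwise it is a prefix of
$abcabc\cdots$ with $a,b,c$ distinct, and $uu$ contains $aa$, $abab$ or
$abcabc$ according as $t\equiv1$, $2$ or $0\pmod3$. But a chain has no equal
consecutive letters, no run of length $1$ and no run of length at least $5$.

Take this factor $aba$ at the same place in both copies of $u$. At each of the
two letters $b$, one run ends and another begins. So the $t$ steps between them
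split into whole runs of the chain, of lengths $r_1,\ldots,r_k$ say. The steps
leaving the two letters $b$ have the same direction, so $k$ is even. Since
these runs lead from $b$ back to $b$,
\begin{equation}\label{eq:closed}
r_1-r_2+\cdots+r_{k-1}-r_k\equiv0\pmod3.
\end{equation}

Suppose that the square contains no joint. Then it lies strictly inside one
link, so $2t\le27$ and the $r_i$ alternate between $2$ and $3$. The left side
of \eqref{eq:closed} is then $\pm k/2$. This gives $k\ge6$ and $t\ge15$, a
contradiction.

Next, we have $t\ge8$. This is clear if $k\ge4$, while for $k=2$
congruence~\eqref{eq:closed} and (B) give $r_1=r_2=4$. Hence every position $p$
of the first copy of $u$ is the first or the last of five consecutive positions
of that copy. The same five letters occur $t$ positions later, so by (C), $p$
is a joint if and only if $p+t$ is.
\end{proof}

A \emph{labeling} of a graph $K$ consists of a proper coloring
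$\psi:V(K)\to\{0,1,2\}$ and of \emph{weights} $\ell:E(K)\to\{13,18,28\}$. The
\emph{trace} of a path $x_1\ldots x_m$ of $K$ is the sequence
\[
\psi(x_1),\ \ell(x_1x_2),\ \psi(x_2),\ \ldots,\ \ell(x_{m-1}x_m),\ \psi(x_m).
\]
The labeling is \emph{good} if no path $x_1\ldots x_{2m}$ with $m\ge1$ has two
halves with the same trace. Note that the middle edge $x_mx_{m+1}$ belongs to
neither half.

\begin{lemma}\label{lem:good}
Let $(\psi,\ell)$ be a good labeling of $K$, and let $H$ be the subdivision of
$K$ in which each edge $e$ becomes a path of length $\ell(e)$. Then
$\pi(H)\le3$.
\end{lemma}
\begin{proof}
Using (A), color the path that replaces each edge $xy$ with a link from
$\psi(x)$ to $\psi(y)$. It reads as a link in both directions.

Suppose that the colors of a path $P$ on $2t$ vertices of $H$ form a square.
Completing the partial links at its ends, we see this square as a factor of a
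chain, and the joints in this factor correspond exactly to the vertices of $K$
on $P$. By Lemma~\ref{lem:chain}, these vertices are, in order,
$x_1,\ldots,x_{2m}$ for some $m\ge1$, and $x_{i+m}$ comes $t$ positions after
$x_i$ for each $i\le m$. They form a path of $K$. The trace of each of its
halves lists the colors of its vertices and the distances along $P$ between
consecutive ones. So the two traces are equal, a contradiction.
\end{proof}

\section{The final construction}\label{sec:final}

\begin{theorem}\label{thm:main}
Let $G$ be a graph with at least one edge and let
$n=\lceil\log_2\pi(G)\rceil$. Then every $(\ge36n+259)$-subdivision $H$ of $G$
satisfies $\pi(H)=3$.
\end{theorem}
\begin{proof}
We have $\pi(H)\ge3$, because $H$ has a path on four vertices and every binary
word with four letters contains a square. For the upper bound, fix a
nonrepetitive vertex coloring $\phi$ of $G$ whose colors are words in
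$\{13,18\}^n$.

\medskip\noindent\emph{The labeling.}
Every integer $R\ge204$ is a sum of terms equal to $13$ or $18$. Indeed, for
some $b\in\{0,\ldots,12\}$ the number $R-18b$ is a multiple of $13$, and being
at least $-12$, it is nonnegative.

Each edge $vw$ of $G$ is replaced in $H$ by a path of length at least
$36n+260=2(28+18n)+204$. We can therefore cut this path into segments whose
lengths, listed from $v$ to $w$, form a word
\[
28\ \ \phi(v)\ \ z\ \ \overline{\phi(w)}\ \ 28,
\]
where $z$ is some word over $\{13,18\}$ depending on the edge. Replace each
segment by a single edge $e$, and let $\ell(e)$ be the length of the segment.
We obtain a subdivision $K$ of $G$ in which every edge of $G$ has become a path
of length at least $2n+2$.

Let $\psi$ be $0$ on the branch vertices of $K$. On the division vertices of
$K$ along each edge of $G$, let $\psi$ spell a square-free word that neither
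starts nor ends with $0$. Such a word is obtained from Theorem~\ref{thm:thue}
by permuting the three letters. Then $\psi$ is proper, and the following hold
in $K$.
\begin{itemize}
\item[(i)] For any vertex $x$ and any edge $e$ incident with it, $x$ is a
branch vertex if and only if $\psi(x)=0$ and $\ell(e)=28$.
\item[(ii)] Along any path of length $n+1$ that starts at a branch vertex $v$,
the weights spell $28\,\phi(v)$.
\end{itemize}
By Lemma~\ref{lem:good}, it remains to prove that $(\psi,\ell)$ is good.

\medskip\noindent\emph{The labeling is good.}
Suppose that the halves of a path $Q=x_1\ldots x_{2m}$ of $K$ have the same
trace. Since $\psi$ is proper, $m\ge2$, so each vertex of $Q$ is incident with
an edge of its own half. By (i), for each $i\le m$, $x_i$ is a branch vertex if
and only if $x_{i+m}$ is.

The values of $\psi$ on $Q$ form a square, so $Q$ cannot consist of division
vertices only. Hence $Q$ contains two branch vertices $m$ edges apart, which
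forces $m\ge2n+2$.

Now let $x_i$ be any branch vertex of the first half. This half has at least
$2n+1$ edges, so at least $n+1$ of them lie on one side of $x_i$. The same
weights occur on the same side of $x_{i+m}$, and (ii) gives
$\phi(x_i)=\phi(x_{i+m})$. The branch vertices of $Q$, taken in order, thus
form a path of $G$ on which $\phi$ spells a square. This contradicts the choice
of $\phi$.
\end{proof}

\begin{corollary}[The main theorem of \cite{Ros}]\label{cor:index}
Let $G$ be a graph with at least one edge and let $c$ be given by \eqref{eq:c}.
Then every $(\ge c)$-subdivision $H$ of $G$ satisfies $\pi(H)=3$. The same
holds with $72\log_2(2\pi'(G)+3)+259$ in place of $c$.
\end{corollary}
\begin{proof}
Adjacent edges get distinct colors in a nonrepetitive edge coloring, so the
maximum degree $\Delta$ of $G$ is at most $\pi'(G)$. Put
$n=\lceil\log_2\pi(G)\rceil$ and $x=\log_2(2\pi'(G)+3)>1$. By
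Lemma~\ref{lem:degree},
\[
2^n<2\pi(G)\le4\Delta^2+8\Delta<(2\pi'(G)+3)^2,
\]
so $n<2x$. Since $\log_21.01<0.016$, we get
\[
36n+259<72x+259<500x<c,
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

There is a reason to go through a vertex coloring even for this corollary. The
branch vertices met by a path of $H$ always form a path of $G$, whereas the
edges of $G$ that it enters may close a cycle. For instance, the edge coloring
$1,2,1,2$ of a $4$-cycle is nonrepetitive, yet writing the same word in the
same direction on edges of the same color creates a square on a path of the
subdivided cycle. The arXiv version of \cite{Ros} appears to overlook this
situation, which cannot arise in the proof above.

\section{Improving the coefficient}\label{sec:coef}

The logarithmic order in Theorem~\ref{thm:main} cannot be lowered. The complete
graph $K_k$ has $\pi(K_k)=k$, and each of its nonrepetitively $3$-colorable
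subdivisions has $\Omega(\log k)$ division vertices on some edge \cite{NOW}.

The coefficient $36$ can be lowered. Take as colors the words of
$\{13,18\}^{n+1}$ in which at most half of the letters are $18$. By symmetry
there are at least $2^n$ of them, and the letters of each add up to at most
$31(n+1)/2$. Every path of length at least $31(n+1)+260$ can then be cut as
required, and the rest of the proof applies with $n+1$ in place of $n$. So
$31\lceil\log_2\pi(G)\rceil+290$ division vertices per edge are also enough. We
do not know the best possible coefficient.

\end{document}
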